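\documentclass[12pt,reqno]{amsart}

\usepackage[left=3cm,right=2.5cm,top=3cm,bottom=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\ot}{\otimes}
\newcommand{\eps}{\varepsilon}
\newcommand{\Mod}[1]{{}_{#1}\mathcal{M}}
\newcommand{\op}{^{\mathrm{op}}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\coev}{coev}

\title{Everybody can check that a normal gabi-algebra is Hopf}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
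Let $k$ be a commutative ring. A gabi-algebra is a $k$-algebra $A$ together with a lifting of the closed structure of $k$-modules to $A$-modules. Berger, Saracco and Vercruysse proved that the normal gabi-algebra structures on $A$ correspond bijectively to its Hopf algebra structures. We give a short, self-contained proof. One instance of normality, on free modules, inverts a linear endomorphism of $A\ot A$. The inverse provides the comultiplication, and the coalgebra axioms follow by currying.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The modules over a Hopf algebra $A$ carry two familiar operations. The tensor product $M\ot N$ is a module through the comultiplication, and the space of linear maps $M\to N$ is a module through the rule $(a.f)(m)=a_{(1)}f(S(a_{(2)})m)$. Classical reconstruction theory starts from the first operation, which encodes the bialgebra structure \cite{Pareigis}, and finds the antipode afterwards by means of the second \cite{Schauenburg,BLV}.

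Berger, Saracco and Vercruysse \cite{BSV} asked what can be recovered from the second operation alone. They call $A$ a \emph{gabi-algebra} when the internal homs of $k$-modules, together with their unit object, identities and composition, lift to $A$-modules. The result is a skew-closed category in the sense of Street \cite{Street}, and $A$ need not be Hopf, as certain one-sided Hopf algebras show. Their main theorem says that the normality conditions for skew-closed categories are exactly what is missing.

\begin{theorem*}[Theorem \ref{thm:main}]
For any algebra $A$ over a commutative ring, normal gabi-algebra structures on $A$ are in bijection with Hopf algebra structures on $A$.
\end{theorem*}

The proof in \cite{BSV} uses a lifting theorem for monads, an auxiliary skew-monoidal product of $A$-modules, the comparison of skew-closed and skew-monoidal categories from \cite{UVZ}, and the description of Hopf algebras by tricocycloids from \cite{LS}. A closing remark in \cite{BSV} outlines a variant which keeps the auxiliary product and concludes by the enriched Yoneda lemma and Tannaka duality. More recently, Halbig, Saracco and Zorman \cite{HSZ} gave a more conceptual proof. They develop a theory of gabi-monads, characterise those which are Hopf monads by the invertibility of certain parametric mates, and specialise to algebras. They also show that a gabi-algebra is Hopf as soon as its canonical map $\beta\colon A\ot A\to A\ot A$ is invertible.

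Our aim is to prove the theorem directly from the definitions, with none of these tools. Two observations suffice. First, one component of the map defining associative normality is the operator $f\mapsto f\circ\beta$ on the endomorphisms of $A\ot A$, so normality makes $\beta$ invertible. Second, $\beta^{-1}$ defines an action on the ordinary tensor product of modules, and the equations $\beta\beta^{-1}=\id=\beta^{-1}\beta$ give the two halves of the statement that currying respects $A$-linearity. The coalgebra axioms are then curried forms of the hypothesis. In particular, no computation with a coassociativity or pentagon identity is needed. Apart from the anti-multiplicativity of the antipode of a Hopf algebra, we quote no result.

Only the proof is claimed as new, and several of its ingredients are borrowed. The formulas for $\delta$, $\beta$, $\Delta$ and the antipode, and the check that $\Delta$ is multiplicative, are in \cite{BSV}. So is the equivalence between associative normality and invertibility of $\beta$, obtained there from the skew associator. The identities \eqref{eq:inverse} are familiar properties of the translation map \cite{Schauenburg}. Lemmas \ref{lem:coend} and \ref{lem:curry} are elementary cases of the passage between closed and monoidal structures in \cite{EK,Street,UVZ}, and we prove them in the form we need.

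In \S\ref{sec:liftings} we recall the definitions and prove three lemmas on liftings. In \S\ref{sec:hopf} we establish the two observations and deduce the theorem.

Throughout, $k$ is a commutative ring, $A$ is a $k$-algebra, $\ot=\ot_k$, and $[M,N]$ is the $k$-module of $k$-linear maps $M\to N$. We write $\Mod{A}$ for the category of left $A$-modules and $\Mod{A}(M,N)$ for its hom-sets. Summation is understood in all Sweedler-type notation. Antipodes are not assumed to be bijective.

\section{Closed and monoidal liftings}\label{sec:liftings}

\subsection{Lifting the internal hom}

The closed structure of $\Mod{k}$ consists of the bifunctor $[-,-]$, the object $k$, and the maps
\begin{gather*}
i\colon [k,X]\to X,\quad i(f)=f(1),\qquad\qquad j\colon k\to[X,X],\quad j(1)=\id_X,\\
\Gamma\colon [Y,Z]\to[[X,Y],[X,Z]],\quad \Gamma(f)(g)=f\circ g.
\end{gather*}

\begin{definition}\label{def:gabi}
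A \emph{lifting} of $[-,-]$ is a choice of $A$-module structure on the $k$-module $[M,N]$, for all $A$-modules $M$ and $N$, such that $[u,v]\colon f\mapsto vfu$ is $A$-linear whenever $u$ and $v$ are. Liftings of $\ot$ are defined in the same way.

A \emph{gabi-algebra structure} on $A$ consists of a lifting of $[-,-]$ and an algebra map $\eps\colon A\to k$, making $k$ an $A$-module, such that $i$, $j$ and $\Gamma$ are $A$-linear for all $A$-modules $X,Y,Z$.
\end{definition}

This is the same as a skew-closed structure on $\Mod{A}$ for which the forgetful functor to $\Mod{k}$ is strictly closed: the coherence axioms hold automatically, because that functor is faithful.

Let $A$ act on $A\ot A$ through the first factor, and define $\iota\in[A,A\ot A]$ by $\iota(b)=1\ot b$.

\begin{lemma}\label{lem:delta}
Liftings of $[-,-]$ correspond bijectively to algebra maps $\delta\colon A\to A\ot A\op$, $\delta(a)=a_+\ot a_-$, by means of
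\begin{equation}\label{eq:action}
(a.f)(m)=a_+f(a_-m),\qquad\qquad \delta(a)=(a.\iota)(1).
\end{equation}
\end{lemma}

\begin{proof}
For an algebra map $\delta$, the first formula defines a lifting and the second recovers $\delta$. Conversely, given a lifting, define $\delta$ by the second formula. For $f\in[M,N]$ and $m\in M$, the maps
\[
u\colon A\to M,\quad b\mapsto bm,\qquad\qquad v\colon A\ot A\to N,\quad b\ot c\mapsto bf(cm),
\]
are $A$-linear and satisfy $fu=v\iota$. Hence $(a.f)u=a.(fu)=a.(v\iota)=v(a.\iota)$, and evaluation at $1$ gives the first formula. Evaluating $1.\iota=\iota$ and $(ab).\iota=a.(b.\iota)$ at $1$ now gives $\delta(1)=1\ot1$ and $\delta(ab)=a_+b_+\ot b_-a_-$.
\end{proof}

We therefore denote gabi-algebra structures by $(\eps,\delta)$.

\begin{remark}
Gabi-algebras can also be defined by the following axioms, which \cite{BSV} credits to G.~B\"ohm:
\[
a_+\eps(a_-)=a,\qquad a_+a_-=\eps(a)1,\qquad a_{++}\ot a_{-+}\ot a_{--}a_{+-}=a_+\ot a_-\ot1.
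\]
We do not use this description, but it is quickly seen to agree with ours. Since $i(a.f)=a_+\eps(a_-)f(1)$ and $(a.\id)(x)=a_+a_-x$, the first two axioms express the $A$-linearity of $i$ and $j$. The $A$-linearity of $\Gamma$ reads
\[
a_{++}f\big(a_{-+}g(a_{--}a_{+-}x)\big)=a_+f\big(a_-g(x)\big).
\]
This follows from the third axiom. It also implies it: take $x=1$, and let $g\colon A\to A^{\ot2}$ and $f\colon A^{\ot2}\to A^{\ot3}$ be the maps $1\ot-$, with $A$ acting on the first factors.
\end{remark}

\subsection{Normality}

\begin{definition}[\cite{UVZ,BSV}]
A gabi-algebra structure is \emph{normal} if the following hold for all $A$-modules $U,X,Y,Z$.
\begin{enumerate}
\item[(N1)] \emph{Left normality:} the map $\hat\jmath\colon\Mod{A}(X,Y)\to\Mod{A}(k,[X,Y])$, $\hat\jmath(f)(1)=f$, is bijective.
\item[(N2)] \emph{Right normality:} $i\colon[k,X]\to X$ is an isomorphism.
\item[(N3)] \emph{Associative normality:} the map
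\[
\hat\Gamma_{U,X,Y,Z}\colon\int^{V}\Mod{A}(U,[V,Z])\times\Mod{A}(X,[Y,V])\longrightarrow\Mod{A}(U,[X,[Y,Z]])
\]
induced by $(f,g)\mapsto[g,\id]\circ\Gamma\circ f$ is bijective.
\end{enumerate}
\end{definition}

Condition (N2) always holds, since $i$ is $A$-linear and bijective. To handle (N3), call an $A$-linear map $\eta\colon X\to[Y,T]$ \emph{universal} if every $A$-linear map $X\to[Y,V]$ equals $[\id,v]\circ\eta$ for a unique $A$-linear map $v\colon T\to V$.

\begin{lemma}\label{lem:coend}
Let $A$ be a gabi-algebra and let $\eta\colon X\to[Y,T]$ be universal. Then $\hat\Gamma_{U,X,Y,Z}$ is bijective if and only if $\Mod{A}(U,p)$ is, where $p$ is the $A$-linear map
\[
p=[\eta,\id]\circ\Gamma\colon[T,Z]\to[X,[Y,Z]],\qquad p(h)(x)=h\circ\eta(x).
\]
\end{lemma}

\begin{proof}
This is the Yoneda lemma. The coend consists of the pairs $(f,g)$ modulo the relations $(f,[\id,v]\circ g)\sim([v,\id]\circ f,g)$, for $A$-linear $v$. So $f\mapsto(f,\eta)$ is a bijection from $\Mod{A}(U,[T,Z])$ to the coend, with inverse $(f,[\id,v]\circ\eta)\mapsto[v,\id]\circ f$. Finally, $\hat\Gamma(f,\eta)=p\circ f$.
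\end{proof}

\subsection{Lifting the tensor-hom adjunction}

A $k$-linear map $\phi\colon X\ot Y\to Z$ has a curried form $\phi^\sharp\colon X\to[Y,Z]$, given by $\phi^\sharp(x)(y)=\phi(x\ot y)$. We denote the usual constraints of $\Mod{k}$ by
\[
\lambda\colon k\ot X\to X,\qquad \rho\colon X\to X\ot k,\qquad \alpha\colon(U\ot X)\ot Y\to U\ot(X\ot Y).
\]

\begin{definition}
A lifting of $\ot$ and a lifting of $[-,-]$ are \emph{adjoint} if, for all $A$-modules $X,Y,Z$, a $k$-linear map $\phi\colon X\ot Y\to Z$ is $A$-linear exactly when $\phi^\sharp$ is. We say that \emph{the closed monoidal structure of $\Mod{k}$ lifts} if there are adjoint liftings and an algebra map $\eps\colon A\to k$ for which $\lambda$, $\rho$ and $\alpha$ are $A$-linear.
\end{definition}

The last condition spells out that $\Mod{A}$ is closed monoidal, with $-\ot Y\dashv[Y,-]$, and that the forgetful functor is strictly closed monoidal.

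\begin{lemma}\label{lem:curry}
Fix adjoint liftings and an algebra map $\eps\colon A\to k$. The families $i,j,\Gamma$ are $A$-linear if and only if the families $\lambda,\rho,\alpha$ are. In this case the gabi-algebra structure is normal.
\end{lemma}

\begin{proof}
The maps $\ev\colon[Y,Z]\ot Y\to Z$ and $\coev\colon X\to[Y,X\ot Y]$ are $A$-linear, because $\ev^\sharp=\id$ and $\coev=\id^\sharp$. The first claim follows from the identities
\begin{gather*}
j=\lambda^\sharp,\qquad i=\ev\circ\rho,\qquad \rho=i\circ\coev,\\
\Gamma=\big({\ev}\circ(\id\ot\ev)\circ\alpha\big)^{\sharp\sharp},\qquad
\alpha^{\sharp\sharp}=[\coev,\id]\circ\Gamma\circ\coev,
\end{gather*}
which are immediate on elements. Condition (N1) holds because $\hat\jmath(f)=(f\circ\lambda)^\sharp$ and $\lambda$ is an isomorphism of $A$-modules. For (N3), adjointness says that $\coev$ is universal. The corresponding map $p$ of Lemma \ref{lem:coend} is $h\mapsto h^\sharp$, which is bijective and hence an isomorphism of $A$-modules.
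\end{proof}

\section{Why are normal gabi-algebras Hopf algebras?}\label{sec:hopf}

The \emph{canonical map} of an algebra map $\delta\colon A\to A\ot A\op$ is
\[
\beta\colon A\ot A\to A\ot A,\qquad a\ot b\mapsto a_+\ot a_-b.
\]

\subsection{Normality inverts the canonical map}

\begin{proposition}\label{prop:beta}
The canonical map of a normal gabi-algebra is bijective.
\end{proposition}

\begin{proof}
Let $T=A\ot A$, with $A$ acting on the first factor, and define $\eta\colon A\to[A,T]$ by $\eta(a)=a.\iota$. By \eqref{eq:action} we have $\eta=\beta^\sharp$. An $A$-linear map $A\to[A,V]$ is determined by its value at $1$, and every element of $[A,V]$ equals $v\iota$ for a unique $A$-linear map $v\colon T\to V$. Thus $\eta$ is universal.

Apply Lemma \ref{lem:coend} with $U=X=Y=A$ and $Z=T$. It shows that $p\colon h\mapsto(h\circ\beta)^\sharp$ is bijective, so $h\mapsto h\circ\beta$ is a bijection of $[T,T]$. Surjectivity gives $\gamma$ with $\gamma\beta=\id$. Then $(\beta\gamma)\beta=\beta$, and injectivity gives $\beta\gamma=\id$.
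\end{proof}

\subsection{The inverse lifts the tensor product}

\begin{proposition}\label{prop:tensor}
Let $\delta\colon A\to A\ot A\op$ be an algebra map whose canonical map is bijective, and put $\Delta(a)=a_{(1)}\ot a_{(2)}=\beta^{-1}(a\ot1)$. Then $\Delta\colon A\to A\ot A$ is an algebra map, and the lifting $a(x\ot y)=a_{(1)}x\ot a_{(2)}y$ of $\ot$ is adjoint to the lifting \eqref{eq:action}.
\end{proposition}

\begin{proof}
As $\beta$ commutes with right multiplication on the second factor, so does its inverse. Hence $\beta^{-1}(a\ot b)=a_{(1)}\ot a_{(2)}b$, and
\begin{equation}\label{eq:inverse}
a_{(1)+}\ot a_{(1)-}a_{(2)}\;=\;a\ot1\;=\;a_{+(1)}\ot a_{+(2)}a_-.
\end{equation}
The map $\Delta$ is unital and multiplicative, since $\beta(1\ot1)=1\ot1$ and
\[
\beta\big(\Delta(a)\Delta(b)\big)=a_{(1)+}b_{(1)+}\ot b_{(1)-}a_{(1)-}a_{(2)}b_{(2)}=ab_{(1)+}\ot b_{(1)-}b_{(2)}=ab\ot1.
\]

Let $\phi\colon X\ot Y\to Z$ be $k$-linear. The $A$-linearity of $\phi^\sharp$ means that $\phi(ax\ot y)=a_+\phi(x\ot a_-y)$. If this holds, the left half of \eqref{eq:inverse} gives
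\[
\phi(a_{(1)}x\ot a_{(2)}y)=a_{(1)+}\phi(x\ot a_{(1)-}a_{(2)}y)=a\phi(x\ot y),
\]
so $\phi$ is $A$-linear. Conversely, if $\phi$ is $A$-linear, the right half gives
\[
a_+\phi(x\ot a_-y)=\phi(a_{+(1)}x\ot a_{+(2)}a_-y)=\phi(ax\ot y).\qedhere
\]
\end{proof}

\subsection{The bijection}

\begin{theorem}\label{thm:main}
Let $A$ be an algebra over a commutative ring $k$. The formulas
\[
\Delta(a)=\beta^{-1}(a\ot1),\quad S(a)=\eps(a_+)a_-\qquad\text{and}\qquad\delta(a)=a_{(1)}\ot S(a_{(2)})
\]
define mutually inverse bijections between normal gabi-algebra structures $(\eps,\delta)$ and Hopf algebra structures $(\Delta,\eps,S)$ on $A$.

Moreover, $\Mod{A}$ has a normal skew-closed structure with strictly closed forgetful functor if and only if the closed monoidal structure of $\Mod{k}$ lifts to $\Mod{A}$.
\end{theorem}

\begin{proof}
Let $(\eps,\delta)$ be a normal gabi-algebra structure. By Propositions \ref{prop:beta} and \ref{prop:tensor}, $\Delta$ is a well-defined algebra map and gives a lifting of $\ot$ adjoint to that of $[-,-]$. By Lemma \ref{lem:curry}, the maps $\lambda$, $\rho$ and $\alpha$ are $A$-linear. Taking $U=X=Y=A$ and letting $a$ act on $1\ot1$, on $1$ and on $(1\ot1)\ot1$, respectively, we obtain the two counit axioms and coassociativity. So $(A,\Delta,\eps)$ is a bialgebra.

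Applying $\eps\ot\id$ to the left half of \eqref{eq:inverse} gives $S(a_{(1)})a_{(2)}=\eps(a)1$. Therefore $a\ot b\mapsto a_{(1)}\ot S(a_{(2)})b$ is a left inverse of $\beta^{-1}$, and so it equals $\beta$. This proves that $\delta(a)=a_{(1)}\ot S(a_{(2)})$. Since $j$ is $A$-linear, it follows that
\[
a_{(1)}S(a_{(2)})=a_+a_-=(a.\id_A)(1)=\eps(a)1.
\]
Thus $(\Delta,\eps,S)$ is a Hopf algebra structure, and the formula for $\delta$ returns the structure we started from.

Conversely, let $(\Delta,\eps,S)$ be a Hopf algebra structure. As $S$ is an algebra map $A\to A\op$, the formula $\delta(a)=a_{(1)}\ot S(a_{(2)})$ defines an algebra map $A\to A\ot A\op$. By the antipode axioms, its canonical map has inverse $a\ot b\mapsto a_{(1)}\ot a_{(2)}b$. Hence $\beta^{-1}(a\ot1)=\Delta(a)$, and clearly $\eps(a_+)a_-=S(a)$. By Proposition \ref{prop:tensor}, the liftings defined by $\Delta$ and $\delta$ are adjoint, and the coalgebra axioms make $\lambda$, $\rho$ and $\alpha$ $A$-linear. By Lemma \ref{lem:curry}, $(\eps,\delta)$ is a normal gabi-algebra structure. This establishes the bijection.

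For the last assertion, the first paragraph lifts the closed monoidal structure for any normal gabi-algebra, and Lemma \ref{lem:curry} gives the converse.
\end{proof}

\begin{remark}
Normality entered the construction of the Hopf algebra only through Proposition \ref{prop:beta}, whose proof uses a single component of $\hat\Gamma$. Consequently, a gabi-algebra is normal, and Hopf, as soon as the one map $\hat\Gamma_{A,A,A,A\ot A}$ is bijective. In particular, associative normality implies left normality, as can also be seen by combining \cite[\S5.3]{BSV} with the criterion of \cite{HSZ} recalled in the introduction.
\end{remark}

\end{document}
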